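\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}
\newcommand{\Col}[1]{\textsc{$#1$-Coloring}}
\newcommand{\LCol}[1]{\textsc{List-$#1$-Coloring}}

\title[List-coloring $rP_t$-free graphs and 5-coloring]{List-coloring $rP_t$-free graphs and a complexity dichotomy for 5-coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $P_t$ be the $t$-vertex path, and let $G+H$ and $rH$ stand for disjoint unions. Hajebi, Li and Spirkl gave a polynomial-time algorithm for \LCol{5} on graphs with no induced $rP_3$, and this was later extended to every fixed number of colors. We go beyond three-vertex paths. For all fixed $k$, $r$ and $t\geq 2$, we reduce \LCol{k} on $rP_t$-free graphs to polynomially many instances in which every induced $P_t$ has two vertices with disjoint lists. From this we obtain, for every $r$, polynomial-time algorithms for \LCol{4} on $rP_4$-free graphs, for \LCol{3} on $rP_7$-free graphs, and for \Col{5} on $(P_4+rP_2)$-free graphs. In the other direction, we prove that \Col{5} is \textsf{NP}-complete on $(P_4+P_3)$-free graphs, and that \LCol{4} is \textsf{NP}-complete on $(P_5+P_4)$-free graphs. In particular, unless $\mathsf{P}=\mathsf{NP}$, \Col{5} is polynomial-time solvable on $H$-free graphs exactly when $H$ is an induced subgraph of $rP_3$, $P_5+rP_1$ or $P_4+rP_2$ for some $r$. This completes the classification of \Col{k} on $H$-free graphs for all $k\geq 5$.
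\end{abstract}
\maketitle

\section{Introduction}

We consider finite simple graphs, and write $\mathbb{N}=\{1,2,\ldots\}$ and $[k]=\{1,\ldots,k\}$. Let $G$ be a graph. The open and closed neighborhoods of a vertex $v$ are $N(v)$ and $N[v]$. For $X\subseteq V(G)$, we put $N[X]=\bigcup_{x\in X}N[x]$ and $N(X)=N[X]\setminus X$, and $G|X$ is the subgraph induced on $X$. Two disjoint sets of vertices are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. We say that $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and that $G$ is \emph{$H$-free} otherwise. The $t$-vertex path is $P_t$, the disjoint union of $G$ and $H$ is $G+H$, and the disjoint union of $r$ copies of $H$ is $rH$.

An instance $(G,L)$ of \LCol{k} consists of a graph $G$ and a \emph{list} $L(v)\subseteq[k]$ for each vertex $v$. The question is whether $G$ has an \emph{$L$-coloring}, that is, a proper coloring in which each vertex receives a color from its list. The case in which all lists equal $[k]$ is \Col{k}. We write $L^{(i)}$ for the set of vertices whose list includes $i$. Both problems have been studied at length on $H$-free graphs, where the next theorem confines attention to disjoint unions of paths.

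\begin{theorem}[Emden-Weinert, Hougardy and Kreuter \cite{EHK}; Holyer \cite{Holyer}; Leven and Galil \cite{LG}]\label{forest}
If $k\geq 3$ and some component of $H$ is not a path, then \Col{k} is \textsf{NP}-complete on $H$-free graphs.
\end{theorem}

For disjoint unions of paths, the algorithms relevant to us are these.

\begin{theorem}\label{knownpoly}
For every $r\in\mathbb{N}$, \LCol{k} is polynomial-time solvable on $H$-free graphs if:
\begin{itemize}
\item $H=rP_3$ and $k=5$ \textup{(Hajebi, Li and Spirkl \cite{HLS})}, and indeed for every $k$ \textup{(Chudnovsky, Hajebi and Spirkl \cite{CHS}; see \cite{GLMN1} for a weighted version)};
\item $H=P_5+rP_1$, for every $k$ \textup{(Couturier, Golovach, Kratsch and Paulusma \cite{CGKP})};
\item $H=P_7$ and $k=3$ \textup{(Bonomo, Chudnovsky, Maceli, Schaudt, Stein and Zhong \cite{P7})};
\item $H=P_6+rP_3$ and $k=3$ \textup{(Chudnovsky, Huang, Spirkl and Zhong \cite{CHSZ})}.
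\end{itemize}
\end{theorem}

They are complemented by several hardness results.

\begin{theorem}\label{knownhard}
\Col{k} is \textsf{NP}-complete on $H$-free graphs if:
\begin{itemize}
\item $k\geq 5$ and $H$ is $P_6$ \textup{(Huang \cite{Huang})}, $P_5+P_2$ \textup{\cite{CHSZ}} or $2P_4$ \textup{\cite{HLS}};
\item $k\geq 6$ and $H=P_4+P_2$ \textup{(Rz\k{a}\.zewski \cite{Rz})};
\end{itemize}
and \LCol{k} is \textsf{NP}-complete on $H$-free graphs if:
\begin{itemize}
\item $k\geq 4$ and $H=P_6$ \textup{(Golovach, Paulusma and Song \cite{GPS})};
\item $k\geq 5$ and $H=P_4+P_2$ \textup{\cite{CGKP}}.
\end{itemize}
\end{theorem}

These theorems classify \LCol{k} on $H$-free graphs for $k\geq 5$, but they leave two natural questions. First, can $rP_3$ be replaced by longer paths when there are fewer than five colors? No polynomial-time algorithm was known even for \Col{3} on $2P_4$-free graphs (see \cite{JKMNP,Rz}; a quasi-polynomial one is given in \cite{PPR}). Second, what becomes of the dichotomy of \cite{HLS} when there are no lists? The missing cases of \Col{5} were pointed out in \cite{HLS}, and the smallest of them, $H=P_4+P_2$, is still listed as open in \cite{Rz}. Our two main results address these questions in turn.

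\begin{theorem}\label{main}
For every $r\in\mathbb{N}$, \LCol{k} is polynomial-time solvable on $rP_t$-free graphs if:
\begin{itemize}
\item $t=3$ and $k$ is any fixed integer;
\item $t=4$ and $k=4$; or
\item $t=7$ and $k=3$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main5}
For every $r\in\mathbb{N}$, \Col{5} is polynomial-time solvable on $(P_4+rP_2)$-free graphs.
\end{theorem}

The first bullet of Theorem \ref{main} is the result of \cite{HLS,CHS}, which our method recovers; the other two are new. We also prove matching lower bounds.

\begin{theorem}\label{hard}
\Col{5} is \textsf{NP}-complete on $(P_4+P_3)$-free graphs, and \LCol{4} is \textsf{NP}-complete on $(P_5+P_4)$-free graphs.
\end{theorem}

Two dichotomies follow. The new cases are $k=5$ in the first and $k=4$ in the second.

\begin{theorem}\label{dichotomy}
Assume that $\mathsf{P}\neq\mathsf{NP}$.
\begin{itemize}
\item Let $k\geq 5$. Then \Col{k} is polynomial-time solvable on $H$-free graphs if and only if, for some $r$, either $H$ is contained in $rP_3$ or in $P_5+rP_1$, or $k=5$ and $H$ is contained in $P_4+rP_2$.
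\item Let $k\geq 4$. Then \LCol{k} is polynomial-time solvable on $rP_t$-free graphs if and only if $t\leq 3$, or $r=1$ and $t\leq 5$, or $k=t=4$.
\end{itemize}
In all other cases the problem is \textsf{NP}-complete.
\end{theorem}

\begin{proof}[Proof assuming Theorems \ref{main}, \ref{main5} and \ref{hard}]
Theorems \ref{knownpoly}, \ref{main} and \ref{main5} supply the algorithms. Let $(k,H)$ be a pair not listed in the first bullet. By Theorems \ref{forest} and \ref{knownhard}, we need only consider the case that each component of $H$ is a path on at most five vertices. A largest component $C$ has at least four vertices, since no $rP_3$ contains $H$. Another component has an edge, since no $P_5+rP_1$ contains $H$. So Theorem \ref{knownhard} applies unless $k=5$ and $C$ has four vertices. In that case, since no $P_4+rP_2$ contains $H$, a second component has at least three vertices, and Theorem \ref{hard} applies.

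A triple not listed in the second bullet has $t\geq 6$; or $r\geq 2$, $t=4$ and $k\geq 5$; or $r\geq 2$ and $t=5$. Theorem \ref{knownhard} covers the first two possibilities and Theorem \ref{hard} the third.
\end{proof}

For \LCol{3}, the open cases are now those disjoint unions of paths that contain $P_8$. For \LCol{4}, they are the graphs $P_5+H'$ where $H'$ has an edge and is contained in some $rP_3$.

Section \ref{sec:probes} proves the reduction on which all our algorithms rest, Theorem \ref{reduction}, which holds for all $k$ and $r$ and all $t\geq 2$. Sections \ref{sec:four} and \ref{sec:five} develop the arguments specific to four and five colors. Theorems \ref{main} and \ref{main5} are deduced in Section \ref{sec:main}, and Theorem \ref{hard} is proved in Section \ref{sec:hard}.

\section{Frames, probes and good paths}\label{sec:probes}

Let $(G,L)$ be an instance of \LCol{k}. A set of vertices is \emph{$L$-good}, or just \emph{good}, if their lists pairwise intersect. An edge or an induced path is good if its vertex set is good. The goal of this section is the following.

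\begin{theorem}\label{reduction}
Fix $k,r,t\in\mathbb{N}$ with $t\geq 2$. Given an instance $(G,L)$ of \LCol{k} where $G$ is $rP_t$-free, one can compute in polynomial time a set $\mathcal{L}$ of list assignments with the following properties.
\begin{itemize}
\item For every $L'\in\mathcal{L}$, we have $L'(v)\subseteq L(v)$ for all $v$, and $G$ has no $L'$-good induced $P_t$.
\item If $G$ has an $L$-coloring, then $G$ has an $L'$-coloring for some $L'\in\mathcal{L}$.
\end{itemize}
\end{theorem}

The case $t=3$ is essentially the first half of \cite{HLS}. From that paper we take the notion of a good path (dropping a condition on list sizes), the idea of treating paths in order of weight, and the use of Theorem \ref{DSW} below. For general $t$, the closest earlier result is due to Galby, Lima, Munaro and Nikabadi \cite{GLMN2} (see also \cite{NR}), who cover the stable sets of an $n$-vertex $rP_t$-free graph by $n^{\mathcal{O}(\log n)}$ induced $P_t$-free subgraphs. To reach polynomial time, we guess not only vertices of a color class, but also vertices outside it that pairwise have no common neighbor in it.

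A \emph{frame} for $(G,L)$ is a tuple $(I_1,\ldots,I_k)$ with union $V(G)$, where each $I_i$ is a maximal stable set of $G|L^{(i)}$. A frame exists if and only if $G$ has an $L$-coloring. By maximality, $I_i\cap N[v]\neq\emptyset$ whenever $i\in L(v)$.

A \emph{probe} is a triple $(i,S,T)$ with $i\in[k]$ and $S,T\subseteq V(G)$. To \emph{apply} it is to delete $i$ from the list of every vertex that has a neighbor in $S$ or at least two neighbors in $T$. We write $L_\Pi$ for the result of applying all probes in a set $\Pi$ to $L$. Given a frame and $m\in\mathbb{N}$, the probe is \emph{$m$-legal} if:
\begin{itemize}
\item[(P1)] $S\subseteq I_i$ and $|S|\leq m$; and
\item[(P2)] $T$ is a stable set with $|T|\in\{0,m\}$, every vertex of $T$ has a neighbor in $S$, and no vertex of $I_i$ has two neighbors in $T$.
\end{itemize}
An $m$-legal probe never deletes $i$ from the list of a vertex of $I_i$. Hence the frame remains a frame when such probes are applied.

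We view an induced $P_t$ as a sequence $Q=(q_1,\ldots,q_t)$. Given a frame, the \emph{type} of $Q$ records, for each $p\in[t]$, the two sets $L(q_p)$ and $\{i:q_p\in I_i\}$. There are at most $4^{kt}$ types. Since the frame covers $V(G)$, the $p$th vertices of all paths of one type form a stable set. The \emph{trace} of $Q$ is the nonempty set
\[\{(p,i,a): p\in[t],\ i\in L(q_p),\ a\in I_i\cap N[q_p]\}.\]

For a hypergraph with nonempty hyperedges, let $\nu$ be the largest number of pairwise disjoint hyperedges, and let $\tau$ be the smallest size of a set meeting all hyperedges. Let $\Lambda$ be the largest size of a family of hyperedges every two of which share an element that lies in no third member of the family; if this is less than two, put $\Lambda=2$.

\begin{theorem}[Ding, Seymour and Winkler \cite{DSW}]\label{DSW}
Every such hypergraph satisfies $\tau\leq 11\Lambda^2(\Lambda+\nu+3)\binom{\Lambda+\nu}{\nu}^2$.
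\end{theorem}

\begin{lemma}\label{traces}
For all $k,t,\ell,m\in\mathbb{N}$ there is $c\in\mathbb{N}$ such that the following holds. Let $(G,L)$ be an instance of \LCol{k} with a frame, where $G$ is $P_\ell$-free, and let $\mathcal{F}$ be a set of induced $P_t$'s of one type. Then either $m$ members of $\mathcal{F}$ have pairwise disjoint traces, or some set of at most $c$ triples meets the trace of every member of $\mathcal{F}$.
\end{lemma}
\begin{proof}
By Theorem \ref{DSW}, it is enough to bound $\Lambda$ for the hypergraph of traces. Suppose that $\Lambda$ is sufficiently large in terms of $k,t,\ell$. By Ramsey's theorem with $kt$ colors, there are $p\in[t]$, $i\in[k]$ and $Q_1,\ldots,Q_{\ell+2}\in\mathcal{F}$ such that, for all $j<j'$, some triple $(p,i,a_{jj'})$ lies in the trace of $Q_h$ exactly when $h\in\{j,j'\}$.

Let $x_h$ be the $p$th vertex of $Q_h$. These vertices have the same list, and so $a_{jj'}\in N[x_h]$ exactly when $h\in\{j,j'\}$. It follows that the $x_h$ are distinct, and so are the $a_{jj'}$. The $x_h$ form a stable set, so each of them lies in only one of the sets $N[x_h]$, and hence differs from every $a_{jj'}$. The $a_{jj'}$ lie in the stable set $I_i$. Thus $x_1-a_{12}-x_2-a_{23}-\cdots-x_{\ell+2}$ is an induced path on more than $\ell$ vertices, a contradiction.
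\end{proof}

\begin{lemma}\label{probes}
For all $k,r,t,m\in\mathbb{N}$ with $t\geq 2$ and $m\geq rt^2$, there is $d\in\mathbb{N}$ such that the following holds. Let $(G,L)$ be an instance of \LCol{k} with a frame, where $G$ is $rP_t$-free. Then there is a set $\Pi$ of at most $d$ $m$-legal probes such that $G$ has no $L_\Pi$-good induced $P_t$.
\end{lemma}
\begin{proof}
We apply probes in stages, and $L$ always denotes the current lists. The \emph{weight} of a path is the sum of the sizes of its lists. At the start of a stage, let $\sigma$ be the type of a good induced $P_t$ of maximum weight, and let $L_1,\ldots,L_t$ be the lists it records. Let $\mathcal{F}$ denote, at any moment, the set of induced $P_t$'s of type $\sigma$. As lists shrink, no path becomes good and no weight increases. So, by the maximality of the weight, no path will ever join $\mathcal{F}$. It therefore suffices to empty $\mathcal{F}$ with a bounded number of $m$-legal probes, for then there are at most $4^{kt}$ stages.

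As long as $\mathcal{F}$ has $m$ members with pairwise disjoint traces, we choose such members, call them a \emph{batch}, and process the batch as follows. Let $X_p$ be the set of their $p$th vertices. For $p\in[t]$ and $i\in L_p$, the set $X_p$ is stable of size $m$, and the sets $I_i\cap N[x]$ with $x\in X_p$ are nonempty and pairwise disjoint. If $X_p\subseteq I_i$, we apply $(i,X_p,\emptyset)$. Otherwise $X_p\cap I_i=\emptyset$, and we apply $(i,S,X_p)$, where $S$ consists of one neighbor in $I_i$ of each vertex of $X_p$. These probes, at most $kt$ in all, are $m$-legal.

\sta{\label{batch}If $Q$ belongs to $\mathcal{F}$ after a batch has been processed, then $Q$ is anticomplete to all but at most $t^2$ paths of that batch.}

Suppose that a vertex $x$ of $Q$ lies in some $X_p$. Let $y$ be a neighbor of $x$ in $Q$, and let $i\in L(x)\cap L(y)\subseteq L_p$. The probe for $p$ and $i$ deleted $i$ from the list of $y$ if $x\in I_i$, and from the list of $x$ otherwise, a contradiction. Next, suppose that a vertex $q$ of $Q$ has two neighbors in some $X_p$. Since $Q$ is good and has type $\sigma$, there is $i\in L(q)\cap L_p$. But the probe for $p$ and $i$ deleted $i$ from the list of $q$. So $Q$ is disjoint from the batch, and each of its vertices has at most $t$ neighbors in the batch. This proves \eqref{batch}.

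\sta{\label{few}At most $r-1$ batches are processed in a stage.}

Otherwise, choose one path from each of $r$ batches, going from the latest batch to the earliest. By \eqref{batch} and since $m>(r-1)t^2$, each path can be chosen anticomplete to those already chosen. Then $G$ contains $rP_t$. This proves \eqref{few}.
\medskip

Now $G$ is $P_{r(t+1)}$-free. So, once no batch remains, Lemma \ref{traces} gives a set $C$ of bounded size that meets the traces of all members of $\mathcal{F}$ and is contained in their union. For every $(p,i,a)\in C$ and every $j\in L(a)$, choose $a_j\in I_j\cap N[a]$; note that $a_i=a$. Apply all the probes $(j,\{a_j\},\emptyset)$.

Consider a path $Q=(q_1,\ldots,q_t)$ that was in $\mathcal{F}$ before this step, and a triple $(p,i,a)\in C$ in its trace. If $a\neq q_p$, then $q_p$ loses the color $i$. If $a=q_p$, let $y$ be a neighbor of $a$ in $Q$, and let $j$ be a color that was in both their lists. Then $y$ loses $j$ if $a_j=a$, and $a$ loses $j$ otherwise. Hence $\mathcal{F}$ is now empty, as required.
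\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $m=rt^2$ and take $d$ from Lemma \ref{probes}. Enumerate the polynomially many sets $\Pi$ of at most $d$ probes $(i,S,T)$ with $|S|,|T|\leq m$, and put $L_\Pi$ in $\mathcal{L}$ if $G$ has no $L_\Pi$-good induced $P_t$. If $G$ has an $L$-coloring, then $(G,L)$ has a frame, and by Lemma \ref{probes} this is also a frame for $(G,L')$ for some $L'\in\mathcal{L}$.
\end{proof}

\section{Four colors and large vertices}\label{sec:four}

From here on we make frequent use of two classical facts.

\begin{theorem}[Edwards \cite{Edwards}]\label{two}
If all lists have size at most two, then in polynomial time one can find an $L$-coloring or decide that there is none.
\end{theorem}

\begin{theorem}[Seinsche \cite{Seinsche}]\label{cograph}
Every $P_4$-free graph is perfect. If it is connected and has at least two vertices, then its vertex set is the union of two nonempty sets that are complete to each other.
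\end{theorem}

Call an instance of \LCol{4} \emph{tame} if it has no good induced $P_4$. In this section we solve tame instances in polynomial time. A vertex is \emph{large} if its list has at least three colors, and $W$ denotes the set of large vertices. With four colors, the list of a large vertex meets every list of size at least two.

An instance is \emph{trimmed} if every list has size at least two and every edge is good. To \emph{trim} an instance, we repeatedly delete a vertex with a one-element list and remove its color from the lists of its neighbors, rejecting if a list is empty. We then delete the edges that are not good. Trimming preserves both the answer and tameness, and it replaces $G|W$ by an induced subgraph.

The first lemma removes a large vertex that has no large neighbor.

\begin{lemma}\label{single}
Let $(G,L)$ be tame and trimmed, and let $u$ be a large vertex with no large neighbor. Suppose that:
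\begin{itemize}
\item[(A1)] for every $c\in L(u)$, some $L$-coloring of $G|N[u]$ gives $u$ the color $c$; and
\item[(A2)] for all $y\notin N[u]$ and $b\in L(y)$, some $L$-coloring of $G|(N[u]\cup\{y\})$ gives $y$ the color $b$.
\end{itemize}
If $G-u$ has an $L$-coloring, then so does $G$.
\end{lemma}
\begin{proof}
Let $\phi$ be an $L$-coloring of $G-u$. For $x\neq u$ and $p\in N(u)$, write $x\to p$ if $xp\in E(G)$ and $\phi(x)\in L(p)$. In this case $L(p)=\{\phi(x),\phi(p)\}$, so an $L$-coloring that agrees with $\phi$ at $x$ also agrees with $\phi$ at $p$. For $y\notin N[u]$, let $F(y)$ be the set of vertices of $N(u)$ that can be reached from $y$ by following arrows. Let $F$ be the union of these sets.

\sta{\label{chord}Let $y\notin N[u]$ and $y\to p$. If $s\in N(u)$ is nonadjacent to $y$ and $\phi(y)\in L(s)$, then $ps\in E(G)$.}

Otherwise $y-p-u-s$ is an induced path. It is good, because $u$ is large and the other three lists include $\phi(y)$. This proves \eqref{chord}.

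\sta{\label{spare}Some color $c\in L(u)$ is not in $\phi(F)$.}

Suppose that $L(u)\subseteq\phi(F)$, and choose a minimal set $Y$ with $F=\bigcup_{y\in Y}F(y)$. If $Y=\{y\}$, then the coloring given by (A2) for $y$ and $\phi(y)$ agrees with $\phi$ on $F$, leaving no color for $u$. So $|Y|\geq 2$. The sets $F(y)$ are closed under following arrows. Hence, by minimality, for each $y\in Y$ there is $p_y$ with $y\to p_y$ such that $p_y\notin F(y')$ for all $y'\in Y\setminus\{y\}$.

Suppose that $b=\phi(y)$ lies in $L(u)$ for some $y\in Y$, and choose $s\in F$ with $\phi(s)=b$. Then $s$ is nonadjacent to $y$, and so $s\to p_y$ by \eqref{chord}. The choice of $p_y$ now forces $s\in F(y)$; say $y\to p_1\to\cdots\to s$. By (A1), some $L$-coloring of $G|N[u]$ gives $u$ the color $b$. As $L(p_1)=\{b,\phi(p_1)\}$, this coloring agrees with $\phi$ at $p_1$, and hence at $s$. So it gives both $u$ and $s$ the color $b$, which is impossible.

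Thus $\phi(Y)\cap L(u)=\emptyset$. Since $u$ is large, two distinct vertices $y,y'\in Y$ have the same color $b$, and so they are nonadjacent. The lists of $p_y$ and $p_{y'}$ include $b$, so the choice of these vertices implies that $yp_{y'},y'p_y\notin E(G)$. By \eqref{chord}, $y-p_y-p_{y'}-y'$ is an induced path. All its lists include $b$, contrary to tameness. This proves \eqref{spare}.
\medskip

Take $c$ as in \eqref{spare}, and an $L$-coloring $\psi$ of $G|N[u]$ with $\psi(u)=c$. Let $R$ be the set of vertices of $N(u)$ from which a vertex of $N(u)\cap\phi^{-1}(c)$ can be reached by following zero or more arrows. Then $R\cap F=\emptyset$. Color $R\cup\{u\}$ by $\psi$ and all other vertices by $\phi$. No neighbor of $u$ outside $R$ has color $c$. If $p\in R$ has a neighbor $x\notin R\cup\{u\}$ with $\phi(x)=\psi(p)$, then $x\to p$. This gives $x\in R$ if $x\in N(u)$, and $p\in F$ otherwise; both are false. So we have an $L$-coloring of $G$.
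\end{proof}

The second lemma deals with the other components of $G|W$.

\begin{lemma}\label{component}
Let $(G,L)$ be tame and trimmed, and let $D$ be the vertex set of a component of $G|W$ with $|D|\geq 2$. Let $C$ be the set of vertices complete to $D$, and let $M=N(D)\setminus C$. Assume that no two adjacent vertices of $C$ have the same list. Then:
\begin{itemize}
\item no vertex of $M$ has a neighbor outside $N[D]$; and
\item if $\psi,\psi'$ are $L$-colorings of $G|C$ with $\psi'(C)\subseteq\psi(C)$, and $\psi$ extends to an $L$-coloring of $G|N[D]$, then so does $\psi'$.
\end{itemize}
\end{lemma}
\begin{proof}
For $s\in M$, there is an edge $uu'$ of $G|D$ such that $s$ is adjacent to $u$ and not to $u'$. A neighbor $y\notin N[D]$ of $s$ would give the good induced path $y-s-u-u'$. The first bullet follows.

Let $\phi$ extend $\psi$. As $G|D$ has an edge, $|\psi(C)|\leq 2$. Recolor $C$ by $\psi'$, and suppose that the result is not proper. No color of $\psi(C)$ appears on $D$, so there are adjacent vertices $s\in M$ and $p\in C$ with $\phi(s)=\psi'(p)=a$, say. Choose $q\in C$ with $\psi(q)=a$; then $q$ is nonadjacent to $s$. Choose $u\in D$ nonadjacent to $s$. The set $\{s,p,u,q\}$ is good, so the path $s-p-u-q$ is not induced, and $pq\in E(G)$. Consequently $\psi(C)=\{a,b\}$ for some $b\neq a$, and $\psi(p)=\psi'(q)=b$. Since $p$ and $q$ are not large, $L(p)=L(q)=\{a,b\}$, a contradiction.
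\end{proof}

\begin{theorem}\label{tame}
\LCol{4} is polynomial-time solvable on tame instances.
\end{theorem}
\begin{proof}
We may reject if $G$ has a clique of size five. So it suffices to give, by induction on $w\leq 4$, a polynomial-time algorithm for tame instances in which $G|W$ has clique number at most $w$. For $w=0$ this is Theorem \ref{two}. For $w\geq 1$ the algorithm has two phases, and it trims the instance before each step.

The first phase runs while $G|W$ has an edge. Let $D,C,M$ be as in Lemma \ref{component}. If two adjacent vertices of $C$ have the same list, delete its two colors from all lists in $D$; this ends the step. Otherwise, call $A\subseteq[4]$ \emph{forbidden} if either $|A|=3$, or $|A|\leq 2$ and some $L$-coloring $\psi$ of $G|C$ with $\psi(C)=A$ does not extend to $G|N[D]$. By Lemma \ref{component}, an $L$-coloring $\psi$ of $G-(D\cup M)$ extends to $G$ if and only if $\psi(C)$ includes no forbidden set.

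\sta{\label{compute}The forbidden sets can be computed in polynomial time.}

Let $|A|\leq 2$. By trying every choice of one vertex for each color of $A$ and using Theorem \ref{two}, we find an $L$-coloring $\psi$ of $G|C$ with $\psi(C)=A$, if there is one. By Lemma \ref{component}, it is enough to test whether this one coloring extends. By Theorem \ref{cograph}, $D$ splits into nonempty sets $D_1,D_2$ that are complete to each other, and every $4$-coloring uses at most two colors on one of them. For each $j\in[2]$ and each pair of colors, consider $G|N[D]$ with $C$ precolored by $\psi$ and the lists in $D_j$ restricted to that pair. These twelve instances are tame. Their large vertices lie in $D_{3-j}$, which has no clique of size $w$, so we can solve them by induction. This proves \eqref{compute}.
\medskip

Now delete $D\cup M$, and for each forbidden set $A$ add a new vertex with list $A$ and neighborhood $C$. The new instance is equivalent to the old one. It is also tame. Indeed, an induced $P_4$ has at most one new vertex, because the new vertices have equal neighborhoods; and if the path is good, then replacing that vertex by a vertex of $D$ gives a good induced $P_4$ in the old instance. The new vertices have no large neighbors. So each step of this phase decreases the number of edges of $G|W$ and adds at most $16$ vertices, and the phase takes polynomial time.

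In the second phase $W$ is stable. While $W\neq\emptyset$, choose $u\in W$ and test (A1) and (A2), by trying each color for $u$ and using Theorem \ref{two}. If one of them fails, we have found a vertex and a color in its list that it receives in no $L$-coloring, and we delete that color from the list. Otherwise we delete $u$, as Lemma \ref{single} permits. Each step decreases the total size of the lists. When $W=\emptyset$, Theorem \ref{two} gives the answer.
\end{proof}

\section{Five colors and skew triples}\label{sec:five}

Since \LCol{5} is \textsf{NP}-complete on $(P_4+P_2)$-free graphs, a proof of Theorem \ref{main5} must exploit the absence of lists. We use it as follows: if all lists start out as $[5]$, then every missing color can be blamed on one of the boundedly many vertices in our probes. We first describe the instances that we aim for.

Let $(G,L)$ be an instance of \LCol{5}. The \emph{label} of an edge $uv$ is $\lambda(uv)=L(u)\cap L(v)$. A triple $(u,y,z)$ of distinct vertices is \emph{skew} if $uy,yz\in E(G)$, the set $\{u,y,z\}$ is good, and $\lambda(yz)\not\subseteq L(u)$. Here $u$ and $z$ may be adjacent. Note that for distinct edges $uy,yz$ with $\{u,y,z\}$ good, the two labels differ if and only if $(u,y,z)$ or $(z,y,u)$ is skew. We call $(G,L)$ \emph{uniform} if it has no skew triple and each $G|L^{(i)}$ is $P_4$-free.

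\begin{lemma}\label{uniform}
\LCol{5} is polynomial-time solvable on uniform instances.
\end{lemma}
\begin{proof}
If a color of $L(y)$ is in the list of no neighbor of $y$, then we may delete $y$. So assume that this never happens. The absence of skew triples means the following.

\sta{\label{disjoint}If edges $yu$ and $yz$ have distinct nonempty labels, then $L(u)\cap L(z)=\emptyset$.}

Hence the nonempty labels of the edges at $y$ partition $L(y)$. We call them the \emph{blocks} of $y$. A block $\beta$ of $y$ is \emph{viable} if some edge $yu$ with label $\beta$ has $|L(u)|\geq 2$. A block that is not viable is the one-element list of a neighbor, so every $L$-coloring gives $y$ a color from a viable block. We reject if some vertex has no viable block. By \eqref{disjoint}, three viable blocks at one vertex would require six colors, so every vertex has one or two.

A \emph{selection} $f$ chooses a viable block $f(v)$ of each vertex $v$. An \emph{obstacle} is a pair $(\beta,C)$, where $C$ is a clique of size $|\beta|+1$ and $\beta$ is a viable block of each vertex of $C$. The selection \emph{avoids} this obstacle if $f(v)\neq\beta$ for some $v\in C$.

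\sta{\label{select}$G$ has an $L$-coloring if and only if some selection avoids all obstacles.}

Given an $L$-coloring, select at each vertex the block that includes its color. Conversely, let $f$ avoid all obstacles. Each graph $G|f^{-1}(\beta)$ is $P_4$-free and has no clique of size $|\beta|+1$. By Theorem \ref{cograph}, it can be properly colored with the colors in $\beta$. If adjacent vertices $u,v$ now have the same color $i$, then $\lambda(uv)$ is a block of both that includes $i$. So $f(u)=\lambda(uv)=f(v)$, a contradiction. This proves \eqref{select}.

\sta{\label{binary}In every obstacle $(\beta,C)$, at most two vertices of $C$ have two viable blocks.}

Suppose that $y_1,y_2,y_3\in C$ do. Then $|\beta|\geq 2$. The label of an edge within $C$ is a block that includes $\beta$, and so equals $\beta$. Thus $L(y_2)$ and $L(y_3)$ are proper supersets of $\beta$ that intersect in $\beta$, and $|L(y_2)\cup L(y_3)|\geq 4$. The other viable block of $y_1$ is the label of an edge $y_1u$ with $|L(u)|\geq 2$. By \eqref{disjoint}, $L(u)$ is disjoint from $L(y_2)\cup L(y_3)$, which again requires six colors. This proves \eqref{binary}.
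\medskip

Introduce a Boolean variable for each vertex with two viable blocks. There are $\mathcal{O}(|V(G)|^6)$ obstacles, and by \eqref{binary}, avoiding one is a clause with at most two literals. So \eqref{select} reduces the problem to \textsc{2SAT}.
\end{proof}

For the rest of this section, let $r\in\mathbb{N}$ and $m=16(r+1)$. Let $G$ be a $5$-colorable $(P_4+rP_2)$-free graph, let $J(v)=[5]$ for all $v\in V(G)$, and fix a frame $(I_1,\ldots,I_5)$ for $(G,J)$. For a set $\Pi$ of $m$-legal probes, let $Z(\Pi)$ be the union of the sets $S\cup T$ over all $(i,S,T)\in\Pi$. Thus $|Z(\Pi)|\leq 2m|\Pi|$.

\begin{lemma}\label{witness}
Let $\Pi$ be a set of $m$-legal probes, and let $(u,y,z)$ be a skew triple of $(G,J_\Pi)$. Then some vertex of $Z(\Pi)$ is adjacent to $u$ and to neither $y$ nor $z$.
\end{lemma}
\begin{proof}
Some color $i$ is in the lists of $y$ and $z$, and was deleted from the list of $u$ by a probe $(i,S,T)\in\Pi$. Each of $y,z$ has no neighbor in $S$ and at most one neighbor in $T$. So we may assume that $u$ has no neighbor in $S$, and it suffices to show that $u$ has three neighbors in $T$.

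We know that $u$ has two neighbors $b_1,b_2\in T$; in particular $u\notin S\cup T$, by (P1) and (P2). For each $b\in T$ choose a neighbor $a_b\in S$. By (P1) and (P2), the edges $a_bb$ are pairwise anticomplete. Now $a_{b_1}-b_1-u-b_2$ is an induced path, and it is anticomplete to $a_bb$ whenever $b$ is nonadjacent to $u$. So there are at most $r-1$ such vertices $b$, and $u$ has at least $m-r+1\geq 3$ neighbors in $T$.
\end{proof}

Unlike good paths, skew triples can be created by shrinking lists. In the next proof we control this with a potential function.

\begin{theorem}\label{makeuniform}
There is $d\in\mathbb{N}$, depending only on $r$, such that $(G,J_\Pi)$ is uniform for some set $\Pi$ of at most $d$ $m$-legal probes.
\end{theorem}
\begin{proof}
Since $G$ is $(r+1)P_4$-free, Lemma \ref{probes} gives a bounded set $\Pi$ of $m$-legal probes such that, with $L=J_\Pi$, each $G|L^{(i)}$ is $P_4$-free. This remains true as lists shrink. While there is a skew triple, we enlarge $\Pi$ by a \emph{round}, which we now describe.

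A \emph{cell} is a pair $(i,K)$ where $K$ is the vertex set of a component of $G|L^{(i)}$. It \emph{meets} a triple if $K$ includes one of the three vertices. An edge is \emph{skew} if it is $uy$ or $yz$ for some skew triple $(u,y,z)$, and a cell $(i,K)$ is \emph{dirty} if $G|K$ has a skew edge. Every skew edge has a nonempty label, and so lies in a dirty cell. Let $\mathcal{Q}$ be a maximal set of skew triples such that no dirty cell meets two of them.

\sta{\label{anti}Distinct triples $(u,y,z),(u',y',z')\in\mathcal{Q}$ with $L(u)=L(u')$, $L(y)=L(y')$ and $L(z)=L(z')$ are anticomplete.}

Suppose that a vertex $v$ of the first is equal or adjacent to a vertex $v'$ of the second. If $v\in\{u,y\}$ and $v'\in\{u',y'\}$, choose $i\in\lambda(uy)=\lambda(u'y')$. Then $u,y,u',y'$ lie in one component of $G|L^{(i)}$, so a dirty cell meets both triples. The case $v\in\{y,z\}$ and $v'\in\{y',z'\}$ is the same. By symmetry, only the case $v=u$ and $v'=z'$ remains. As $\lambda(y'z')\not\subseteq L(u)$, the vertex $u$ differs from $y'$ and $z'$, and $(u,z',y')$ is skew. So $uz'$ is a skew edge, and again a dirty cell meets both triples. This proves \eqref{anti}.

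\sta{\label{size}We have $|\mathcal{Q}|\leq 2^{15}(r+1)|Z(\Pi)|$.}

Otherwise, there are $r+2$ triples $(u_j,y_j,z_j)\in\mathcal{Q}$ that have the same sequence of lists, and for which Lemma \ref{witness} gives the same vertex $w$. They are pairwise anticomplete by \eqref{anti}. Since $w$ has a neighbor in each of them, it belongs to none. Then the path $y_1-u_1-w-u_2$ and the edges $y_jz_j$ with $j\geq 3$ form an induced $P_4+rP_2$. This proves \eqref{size}.
\medskip

Call a cell \emph{treated} if it is dirty and meets a member of $\mathcal{Q}$. There are at most $15|\mathcal{Q}|$ treated cells, and by the maximality of $\mathcal{Q}$, every skew triple is met by one of them. For each treated cell $(i,K)$, choose $a\in I_i\cap K$, which is possible by the maximality of $I_i$, and add the $m$-legal probe $(i,\{a\},\emptyset)$ to $\Pi$. This ends the round. By \eqref{size}, a round multiplies $|\Pi|$ by at most a constant depending on $r$. It remains to bound the number of rounds.

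Let $\omega_i(v)$ be the clique number of the component of $G|L^{(i)}$ that includes $v$, with $\omega_i(v)=0$ if $i\notin L(v)$. For an edge $uv$, put
\[\rho(uv)=\sum_{i\in\lambda(uv)}\omega_i(u)=\sum_{i\in\lambda(uv)}\omega_i(v).\]
None of these numbers increases when lists shrink, and two edges with a common end and equal labels have the same value of $\rho$.

\sta{\label{drop}If $(i,K)$ is treated, then the round decreases $\omega_i(v)$ for every $v\in K$.}

By Theorem \ref{cograph}, $K$ splits into nonempty sets $A,B$ that are complete to each other, with the chosen vertex $a$ in $A$. All vertices of $B$ lose the color $i$, and $G|A$ has smaller clique number than $G|K$. This proves \eqref{drop}.
\medskip

Define the \emph{rank} of a skew triple $(u,y,z)$ to be the pair
\[\Big(\max\{\rho(uy),\rho(yz)\},\ \sum_{i=1}^5\big(\omega_i(u)+\omega_i(y)+\omega_i(z)\big)\Big),\]
and order ranks lexicographically.

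\sta{\label{rank}Every triple that is skew after a round has smaller rank than some skew triple had before the round.}

Let $(u,y,z)$ be skew after the round. In what follows, labels, cells, skew edges and $\rho$ refer to the lists before the round. The set $\{u,y,z\}$ was good then. If $\lambda(uy)\neq\lambda(yz)$, then $(u,y,z)$ or $(z,y,u)$ was skew, and was met by a treated cell. By \eqref{drop}, the second coordinate of its rank has decreased, while the first has not increased.

So assume that $\lambda(uy)=\lambda(yz)$. The two labels differ after the round, so one of $u,y,z$ lost a color $i\in\lambda(uy)$. Therefore the cell $(i,K)$ with $u,y,z\in K$ was treated. By \eqref{drop}, the first coordinate of the new rank of $(u,y,z)$ is less than $\rho(uy)=\rho(yz)$. Since $(i,K)$ is dirty, $G|K$ has a sequence of distinct edges $e_1,\ldots,e_s$ with $e_1=uy$, in which consecutive edges share an end and $e_s$ is the only skew edge. The set $K$ is good, so for $j<s$ the edges $e_j$ and $e_{j+1}$ have equal labels; otherwise $e_j$ would be skew. Hence $\rho(e_s)=\rho(uy)$, and some skew triple had a rank with first coordinate at least $\rho(uy)$. This proves \eqref{rank}.
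\medskip

As $G$ is $5$-colorable, all ranks lie in $\{0,\ldots,25\}\times\{0,\ldots,75\}$. By \eqref{rank}, no skew triple is left after at most $26\cdot 76$ rounds.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main5}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{reduction}, it suffices to solve instances $(G,L)$ with no good induced $P_t$.

Let $t=3$. Every component of every $G|L^{(i)}$ is then a clique, and we finish as in \cite{CHS}. An $L$-coloring amounts to an injective map that sends each vertex $v$ to a pair $(i,K)$, where $K$ is a component of $G|L^{(i)}$ that includes $v$. Finding such a map is a bipartite matching problem.

If $t=k=4$, then the instance is tame, and Theorem \ref{tame} applies.

Let $t=7$ and $k=3$. Repeatedly delete a vertex with a one-element list and remove its color from the lists of its neighbors, rejecting if a list is empty. This creates no good induced $P_7$. The remaining lists are subsets of $[3]$ of size at least two, so they pairwise intersect. Hence the remaining graph is $P_7$-free, and the third bullet of Theorem \ref{knownpoly} applies.
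\end{proof}

The last argument works for every $t\geq 2$: a polynomial-time algorithm for \LCol{3} on $P_t$-free graphs yields one on $rP_t$-free graphs for every $r$.

\begin{proof}[Proof of Theorem \ref{main5}]
Let $G$ be $(P_4+rP_2)$-free, let $J(v)=[5]$ for all $v$, and take $m$ and $d$ as in Theorem \ref{makeuniform}. Enumerate all sets $\Pi$ of at most $d$ probes $(i,S,T)$ with $|S|,|T|\leq m$. Test whether $(G,J_\Pi)$ is uniform, and if it is, solve it by Lemma \ref{uniform}. Accept if one of these instances has a coloring. This takes polynomial time, and it accepts only $5$-colorable graphs. Conversely, if $G$ is $5$-colorable, then the set $\Pi$ from Theorem \ref{makeuniform} is enumerated. The instance $(G,J_\Pi)$ is uniform and has a frame, so the algorithm accepts.
\end{proof}

\section{Proof of Theorem \ref{hard}}\label{sec:hard}

Both problems belong to \textsf{NP}. We reduce from the satisfiability of formulas in which each clause has one of the forms
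\[a\vee b,\qquad \neg a\vee\neg b,\qquad a\vee b\vee\neg c,\]
where $a,b,c$ are variables. This problem is \textsf{NP}-complete. Indeed, given an instance of \textsc{3SAT}, take a variable $a_\ell$ for each literal $\ell$, force $a_\ell$ and $a_{\neg\ell}$ to differ by two binary clauses, and replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by $a_{\ell_1}\vee a_{\ell_2}\vee\neg a_{\neg\ell_3}$.

We abbreviate lists, writing $24$ for $\{2,4\}$ and so on. Both constructions start from the set $X$ of variables, viewed as a stable set of vertices with list $12$, where color $1$ means true. As in \cite{CGKP,HLS}, we destroy unwanted induced subgraphs by adding all edges between two classes of vertices with disjoint lists. Here we do so for two pairs of classes. We prove the two halves of Theorem \ref{hard} separately.

\begin{theorem}
\Col{5} is \textsf{NP}-complete on $(P_4+P_3)$-free graphs.
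\end{theorem}
\begin{proof}
For each clause, add a three-vertex \emph{clause path} and up to two further vertices, as follows.
\begin{itemize}
\item For $a\vee b$, the path has lists $24,45,25$ in order, and its ends are adjacent to $a$ and $b$, respectively.
\item For $a\vee b\vee\neg c$, the path has lists $24,345,25$, and its ends are adjacent to $a$ and $b$, respectively. A new vertex with list $13$ is adjacent to its middle vertex and to $c$.
\item For $\neg a\vee\neg b$, the path has lists $34,45,35$. A new vertex with list $13$ is adjacent to its first vertex and to $a$, and another is adjacent to its last vertex and to $b$.
\end{itemize}
Fix a coloring of $X$. In each gadget, the literals correspond bijectively to the colors in the list of the middle vertex. A false literal forces its color onto the corresponding neighbor of the middle vertex, while a true literal lets that neighbor take a color outside this list. So the coloring extends to a gadget exactly when it satisfies the clause.

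Let $U$ be the set of vertices with list $13$. Let $Y$ consist of the middle vertices of the clause paths of the first two kinds and the ends of those of the third kind. Let $Z$ consist of the other vertices of the clause paths. Lists in $Y$ are subsets of $345$, and lists in $Z$ are subsets of $245$. Make $X$ complete to $Y$ and $U$ complete to $Z$; these edges join vertices with disjoint lists. Finally, add a clique $C=\{c_1,\ldots,c_5\}$, and join $c_i$ to every $v\notin C$ with $i\notin L(v)$. The resulting graph $G$ is $5$-colorable if and only if the formula is satisfiable.

The sets $X,Y,U,Z$ are stable. Moreover:
\begin{itemize}
\item each vertex of $U$ has exactly one neighbor in the stable set $X\cup\{c_1\}$;
\item each vertex of $Z$ has exactly one neighbor in the stable set $X\cup\{c_2\}$;
\item $G|(Y\cup U)$ has maximum degree at most one; and
\item the components of $G|(Y\cup Z)$ are the clause paths, and no color is in all three lists of a clause path.
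\end{itemize}
Since $G|(X\cup Y)$ and $G|(U\cup Z)$ are complete bipartite, each of the six sets
\[X\cup U\cup\{c_1\},\quad X\cup Z\cup\{c_2\},\quad Y\cup U,\quad Y\cup Z,\quad X\cup Y,\quad U\cup Z\]
induces a $P_4$-free graph. So the next statement shows that $G$ is $(P_4+P_3)$-free.

\sta{\label{six}If $G|R$ is isomorphic to $P_3$, then $M=V(G)\setminus N[R]$ is a subset of one of these six sets.}

If $c_i\in R$, then $M\subseteq L^{(i)}$, which is a subset of one of the first four sets. So let $R\cap C=\emptyset$. Then $c_i\in M$ only if $i$ is in all three lists of $R$. If $R$ meets both $X$ and $Y$, then $M\subseteq U\cup Z$. If $R$ meets both $U$ and $Z$, then $M\subseteq X\cup Y$. Otherwise $R$ meets exactly one of $X,Y$ and exactly one of $U,Z$, and the other two sets lie in $N(R)$. If $R\subseteq X\cup U$, then $M\subseteq X\cup U\cup\{c_1\}$. If $R\subseteq X\cup Z$, then $M\subseteq X\cup Z\cup\{c_2\}$. The case $R\subseteq Y\cup U$ cannot occur. If $R\subseteq Y\cup Z$, then $R$ is a clause path, and $M\subseteq Y\cup Z$. This proves \eqref{six}, and with it the theorem.
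\end{proof}

\begin{theorem}
\LCol{4} is \textsf{NP}-complete on $(P_5+P_4)$-free graphs.
\end{theorem}
\begin{proof}
For each clause, add a path of new vertices, as follows.
\begin{itemize}
\item For $a\vee b$, the path has lists $23,34,24$, and its ends are adjacent to $a$ and $b$, respectively.
\item For $\neg a\vee\neg b$, the path has lists $14,34,13$, and its ends are adjacent to $a$ and $b$, respectively.
\item For $a\vee b\vee\neg c$, the path has lists $24,34,234,34,13$. Its ends are adjacent to $b$ and $c$, respectively, and its middle vertex is adjacent to $a$.
\end{itemize}
If a coloring of $X$ falsifies a clause, then no color is left for the middle vertex of its path. If it satisfies the clause, then it extends to the path. This is immediate for the first two kinds. For the third, use the colors $4,3,2,4,3$ if $a$ is true, $2,4,3,4,3$ if $b$ is true, and $4,3,4,3,1$ if $c$ is false.

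Let $Y$, $U$ and $Z$ be the sets of vertices with lists $34$, $13$ and $24$, respectively, and let $A$ be the set of the other new vertices. Make $X$ complete to $Y$ and $U$ complete to $Z$. The resulting graph $G$ has an $L$-coloring if and only if the formula is satisfiable. Moreover:
\begin{itemize}
\item $G|(A\cup U\cup Z)$ is a complete bipartite graph together with isolated vertices;
\item $G|(X\cup A\cup U)$ and $G|(X\cup A\cup Z)$ are disjoint unions of stars; and
\item the components of $G|(Y\cup A\cup U)$ and $G|(Y\cup A\cup Z)$ have at most four vertices, and those of $G|(Y\cup A)$ have at most three.
\end{itemize}
Let $G|R$ be isomorphic to $P_5$, and let $M=V(G)\setminus N[R]$. By the first bullet, $R$ meets $X\cup Y$. If $R$ meets both $X$ and $Y$, then $M\subseteq A\cup U\cup Z$. Otherwise, by the other two bullets, $R$ meets both $U$ and $Z$, and so $M\subseteq X\cup A$ or $M\subseteq Y\cup A$. In every case $G|M$ is $P_4$-free. Hence $G$ is $(P_5+P_4)$-free.
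\end{proof}

\end{document}
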